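\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On Spiral Formation for Vortex Patches: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi and Jeong \cite{SVP2} proved that the boundary of a compactly supported vortex patch in the plane can wind around the origin at a linear rate in time. We give a short proof which uses only Yudovich's theorem and the conservation of angular impulse. An elementary inequality for the symmetrized Biot--Savart kernel removes the need for a stability theorem, and no regularity theory for patches is required. The patch we construct is smooth, and its perimeter grows at least linearly.
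\end{abstract}

\tableofcontents

\section{Introduction}

The vorticity of an ideal fluid in the plane obeys
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega ,
\]
and solutions of the form $\omega(t)={\bf 1}_{\Omega(t)}$ are called vortex patches. In simulations, patches shed filaments which wrap around a core. One way to prove that such wrapping never stops, going back to Nadirashvili \cite{Nad}, is to find two groups of particles which turn at different speeds for all time. In an annulus, the two walls supply such particles. In the whole plane, something has to take the place of the walls.

Elgindi and Jeong \cite{SVP2} overcame this difficulty with a patch which is close to the disc in $L^1$ and has four corners meeting at the origin. The speed of the corners comes from the global well-posedness theory of \cite{SVP1}, and the speed of the bulk from the stability of the disc \cite{WP,SiVe}. Choi and Jeong \cite{CJ} then estimated the winding of most particles in any patch close to the disc. Drivas, Elgindi, and Jeong \cite{DEJ} found a second route to spiral formation, which combines the stability of the disc with a theorem on the stability of twisting. It gives a smooth patch, with several components, whose perimeter grows at least linearly. Brownfield \cite{Br} obtained a simply connected example from the same twisting theorem and a stability estimate based on the energy. All of these arguments are perturbative.

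Our aim is to prove the spiral formation theorem of \cite{SVP2}, recalled below as Theorem A, without corner dynamics, stability of the disc, or stability of twisting. We use two estimates, each at a fixed time. The first says that the mean angular velocity of \emph{every} $4$-fold symmetric patch is bounded below by a positive conserved quantity. The second says that the mean angular velocity over any set of large area is small. Hence, if a thin loop of vorticity surrounds a small disc of vorticity together with a large amount of irrotational fluid, it surrounds both fast and slow particles, and it has to wind up.

Several ideas are borrowed. Comparing the lifted angles of particles, and passing from interior points to boundary points, is the scheme of \cite{SVP2}. Letting the boundary of the patch enclose irrotational fluid is an idea of \cite{DEJ}. Averaging the Biot--Savart kernel over rotations is done in \cite{EJ1}. Exchanging the two variables of the kernel to find a sign is a classical device, used for instance in \cite{ISG}. The ingredient which we have not seen elsewhere is the first estimate, Lemma \ref{lem:fast}. We do not treat the particular corner patches of \cite{SVP2}, nor the results of that paper on rotating sectors and cusp formation.

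\subsection*{Outline of the paper}

Section \ref{sec:prelim} contains the notation and the statement to be proved. The two estimates are in Section \ref{sec:rot}, and the proof is completed in Section \ref{sec:spiral}. Section \ref{sec:more} contains two complements. We show there that the perimeter of our patch grows at least linearly, and that the same method gives a patch with four petals whose spiral issues from the origin, as it does in \cite{SVP2}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and definitions}

\begin{itemize}
\item We identify $\mathbb{R}^2$ with $\mathbb{C}$. Integrals in $z,w,\zeta$ are taken with respect to area. We write $|E|$ for the area of a set $E$, $\#E$ for its cardinality, and $\ell(E)$ for its length (one-dimensional Hausdorff measure). The perimeter of a patch is $\ell(\partial\Omega)$.
\item We set $B_r=\{|z|<r\}$ and $S=\{z\neq0:|\arg z|<\frac{\pi}{4}\}$. A set $\Omega$ is $4$-fold symmetric if $i\Omega=\Omega$.
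\item Let $\gamma:[0,a]\to\mathbb{C}$ be a curve with $\gamma(s)\ne0$ for $s>0$, written as $\gamma=|\gamma|e^{i\theta}$ with $\theta$ continuous on $[0,a]$. Its winding number around the origin is $N[\gamma]=(\theta(a)-\theta(0))/2\pi$. This covers curves which avoid the origin and curves which leave it with a tangent.
\end{itemize}

\subsection*{The spiral formation theorem from \cite{SVP2}}

\begin{theoremA}[{\cite[Theorem 2]{SVP2}}]
There are a bounded patch $\Omega_0$, with $\partial\Omega_0$ of class $C^\infty$ outside the origin, and constants $c,c'>0$ with the following properties. For every $t\ge0$, the set $\partial\Omega(t)$ contains an injective curve $\gamma(t)$ with $N[\gamma(t)]\ge ct$, and it meets each line through the origin in at least $ct-c'$ points. Furthermore, at least one of the following is true:
\begin{enumerate}
\item[(i)] $\limsup_{t\to\infty}\ell(\partial\Omega(t))=\infty$;
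\item[(ii)] $\lim_{t\to\infty}\#(\partial\Omega(t)\cap L\cap\overline{B_r})=\infty$ for every $r>0$ and every line $L$ through the origin.
\end{enumerate}
\end{theoremA}

\subsection*{Yudovich solutions}

The only result on the Euler equations that we quote is the following; see also \cite[Chapter 8]{MB}.

\begin{theorem*}[Yudovich \cite{Y}]
For every bounded open set $\Omega_0$ there is a unique global solution with bounded and integrable vorticity and initial data ${\bf 1}_{\Omega_0}$. Its velocity is continuous in $(t,z)$, bounded, and log-Lipschitz in $z$. The flow $\Phi_t(z)$ is continuous in $(t,z)$, each $\Phi_t$ is an area-preserving homeomorphism of the plane, and $\omega(t)={\bf 1}_{\Omega(t)}$ with $\Omega(t)=\Phi_t(\Omega_0)$.
\end{theorem*}

In complex notation, the Biot--Savart law gives
\begin{equation}\label{eq:BS}
\bar z\,u(t,z)=\frac{i}{2\pi}\int_{\Omega(t)}\overline{\Big(\frac{z}{z-w}\Big)}\,dw .
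\end{equation}
The angular impulse $I=\int_{\Omega(t)}|z|^2\,dz$ is constant in time. Indeed, by \eqref{eq:BS} its derivative is $\frac1\pi\iint_{\Omega(t)^2}\im\frac{z}{z-w}\,dw\,dz$, and the integrand is antisymmetric because $\frac{z}{z-w}+\frac{w}{w-z}=1$.

From now on $\Omega_0$ is nonempty, bounded, open, and $4$-fold symmetric. By uniqueness, $\Phi_t(iz)=i\Phi_t(z)$. Thus the origin is fixed, and no other particle reaches it. For $z\ne0$ we define the angular velocity and the angle turned by the particle $z$:
\[
u^\theta(t,z)=\im\frac{u(t,z)}{z},\qquad W_t(z)=\int_0^t u^\theta(s,\Phi_s(z))\,ds .
\]
Both are continuous and invariant under $z\mapsto iz$. On the half-plane $\{\re z>0\}$, the function
\[
\Theta_t(z)=\arg z+W_t(z)
\]
is a continuous choice of the argument of $\Phi_t(z)$.

\section{Mean rotation of symmetric patches}\label{sec:rot}

The angular velocity of a patch need not be positive at every point. Its mean over the patch, however, is bounded below uniformly in time.

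\begin{lemma}\label{lem:fast}
For all $t\ge0$,
\[
\frac{1}{|\Omega_0|}\int_{\Omega(t)}u^\theta(t,z)\,dz\ \ge\ \kappa:=\frac{|\Omega_0|^2}{8\pi I}.
\]
\end{lemma}

\begin{proof}
By symmetry, we may replace $\frac{z}{z-w}$ in \eqref{eq:BS} by
\begin{equation}\label{eq:avg}
\frac14\sum_{j=0}^3\frac{z}{z-i^jw}=\frac{z^4}{z^4-w^4}.
\end{equation}
Hence
\[
u^\theta(t,z)=\frac1{2\pi}\int_{\Omega(t)}k(z,w)\,dw,\qquad k(z,w)=\frac1{|z|^2}\re\frac{z^4}{z^4-w^4}.
\]
The left side of \eqref{eq:avg} shows that $k$ is integrable on $\Omega(t)^2$. Let $|z|>|w|>0$ and put $\sigma=\re\frac{z^4}{z^4-w^4}$. Then $\re\frac{w^4}{w^4-z^4}=1-\sigma$, so
\[
k(z,w)+k(w,z)=\frac{\sigma}{|z|^2}+\frac{1-\sigma}{|w|^2}.
\]
The right side is decreasing in $\sigma$, and $\sigma\le\frac{|z|^4}{|z|^4-|w|^4}$. Inserting this value, we get
\[
k(z,w)+k(w,z)\ \ge\ \frac{|z|^2-|w|^2}{|z|^4-|w|^4}=\frac1{|z|^2+|w|^2}.
\]
This inequality is symmetric in $z$ and $w$, so it holds almost everywhere. Since $\iint_{\Omega(t)^2}(|z|^2+|w|^2)=2|\Omega_0|I$, the Cauchy--Schwarz inequality gives
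\[
\int_{\Omega(t)}u^\theta\,dz\ \ge\ \frac1{4\pi}\iint_{\Omega(t)^2}\frac{dw\,dz}{|z|^2+|w|^2}\ \ge\ \frac1{4\pi}\cdot\frac{|\Omega_0|^4}{2|\Omega_0|I}=\kappa|\Omega_0|. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slow}
For all $t\ge0$ and every measurable set $E$, we have $\int_E|u^\theta(t,z)|\,dz\le2\sqrt{|\Omega_0||E|}$.
\end{lemma}

\begin{proof}
Among sets $E$ of a given area, $\int_E|z-w|^{-1}dw$ is largest for the disc centered at $z$, where it equals $2\sqrt{\pi|E|}$. This gives both the standard bound $|u|\le\sqrt{|\Omega_0|/\pi}$ and the bound $\int_E|z|^{-1}dz\le2\sqrt{\pi|E|}$. It remains to use $|u^\theta|\le|u|/|z|$.
\end{proof}

We now integrate the two lemmas in time, using that the flow preserves area. By symmetry, $W_t$ has the same mean on $\Omega_0$ as on its quarter $P=\Omega_0\cap S$. Therefore
\begin{equation}\label{eq:two}
\int_PW_t\,dz\ \ge\ \kappa|P|\,t,\qquad\qquad \int_E|W_t|\,dz\ \le\ 2\sqrt{|\Omega_0||E|}\;t
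\end{equation}
for all $t\ge0$ and all measurable $E$.

\section{Spiral formation in infinite time}\label{sec:spiral}

We prove Theorem A in the following explicit form.

\begin{theorem}\label{thm:spiral}
There is a bounded patch $\Omega_0$ with $C^\infty$ boundary such that, for every $t\ge0$, the set $\partial\Omega(t)$ contains an injective curve $\gamma(t)$ with $N[\gamma(t)]\ge t/100$. Moreover, for every line $L$ through the origin and every $r>0$,
\begin{equation}\label{eq:count}
\#(\partial\Omega(t)\cap L)\ge\frac t{50}-1,\qquad
\#(\partial\Omega(t)\cap L\cap\overline{B_r})+\frac{\ell(\partial\Omega(t))}{r}\ge\frac t{50}-2 .
\end{equation}
\end{theorem}

This contains Theorem A: if (i) fails, then the perimeter is bounded for large $t$, and the second inequality in \eqref{eq:count} gives (ii).

\begin{example}\label{ex:patch}
The patch consists of four copies of a disc surrounded by a long thin ring. Let $A=\{|z-2|<1\}$, so that $\overline A\subset S$, $|A|=\pi$, and $\int_A|z|^2dz=\frac{9\pi}{2}$. Choose a bounded convex domain $D$ with $C^\infty$ boundary, symmetric about the real axis, such that
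\[
\overline A\subset D,\qquad \overline D\subset S,\qquad |D|\ge10^6 .
\]
Let $D'=2+\lambda(D-2)$, and set
\[
P=A\cup(D\setminus\overline{D'}),\qquad \Omega_0=\bigcup_{j=0}^3i^jP .
\]
Here $\lambda<1$ is taken so close to $1$ that $\overline A\subset D'$, $|P|\le4$, and $\int_P|z|^2dz\le5\pi$. Then $\partial\Omega_0$ is smooth and contains $\partial D$. Since $4\pi\le|\Omega_0|\le16$ and $I\le20\pi$, we have $\kappa\ge\frac1{10}$.
\end{example}

We need two elementary facts. The first moves an interior point to the boundary without changing its angle, and the second counts crossings.

\begin{lemma}\label{lem:push}
Let $U\subset S$ be bounded and open, let $z\in U$, and let $t\ge0$. Then there is $z^*\in\partial U$ with $|\Phi_t(z^*)|\ge|\Phi_t(z)|$ and $\Theta_t(z^*)=\Theta_t(z)$.
\end{lemma}

\begin{proof}
Move radially outward from $\Phi_t(z)$ to the first point $\Phi_t(z^*)$ of $\partial(\Phi_t(U))=\Phi_t(\partial U)$. On this radial segment $\Theta_t\circ\Phi_t^{-1}$ is a continuous choice of the argument, so it is constant.
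\end{proof}

\begin{lemma}\label{lem:cross}
Let $\gamma$ be an injective curve with $N[\gamma]\ge0$, let $L$ be a line through the origin, and let $r>0$. Then
\[
\#(\gamma\cap L)\ge2N[\gamma]-1,\qquad \#(\gamma\cap L\cap\overline{B_r})+\frac{\ell(\gamma)}r\ge2N[\gamma]-2 .
\]
\end{lemma}

\begin{proof}
Write $L=e^{i\alpha}\mathbb{R}$ and $\gamma=|\gamma|e^{i\theta}$. The interval $[\theta(0),\theta(a)]$ contains $n\ge2N[\gamma]-1$ consecutive elements of $\alpha+\pi\mathbb{Z}$. Let $s_1<\dots<s_n$ be the first parameters at which $\theta$ takes these values. The points $z_j=\gamma(s_j)$ are distinct, and they lie alternately on the two halves of $L$. In particular $|z_{j+1}-z_j|\ge|z_j|$, so
\[
\ell(\gamma)\ge\sum_{j<n}|z_j|\ge r\big(n-1-\#(\gamma\cap L\cap\overline{B_r})\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spiral}]
Take the patch of Example \ref{ex:patch}. For $t=0$, any suitably oriented arc of $\partial D$ will do, so let $t>0$. The sets $P$ and $D$ are symmetric about the real axis, so $\arg z$ has mean zero on each of them. By \eqref{eq:two},
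\[
\frac1{|P|}\int_P\Theta_t\,dz\ge\frac t{10},\qquad
\frac1{|D|}\int_D\Theta_t\,dz\le\frac{8t}{\sqrt{|D|}}\le\frac t{100}.
\]
As $P\subset D$, there are $p,q\in D$ with $\Theta_t(p)-\Theta_t(q)\ge\frac{9t}{100}$. Lemma \ref{lem:push} gives points $p^*,q^*\in\partial D$ with the same values of $\Theta_t$; in particular $p^*\neq q^*$. Let $\gamma(t)$ be the image under $\Phi_t$ of an arc of $\partial D$ from $q^*$ to $p^*$. This is an injective curve in $\partial\Omega(t)$, and
\[
N[\gamma(t)]=\frac{\Theta_t(p^*)-\Theta_t(q^*)}{2\pi}\ge\frac{9t}{200\pi}\ge\frac t{100}.
\]
Now \eqref{eq:count} follows from Lemma \ref{lem:cross}.
\end{proof}

\section{Perimeter growth and singular patches}\label{sec:more}

\subsection*{Perimeter growth}

For the patch above, option (i) of Theorem A holds at a linear rate. This gives a non-perturbative proof of the existence of smooth patches with linear perimeter growth, a result due to \cite{DEJ}.

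\begin{proposition}\label{prop:per}
For the patch of Example \ref{ex:patch}, there are $c,c'>0$ such that $\ell(\partial\Omega(t))\ge ct-c'$ for all $t\ge0$.
\end{proposition}

We use a version of the geometric lemma \cite[Lemma 3.18]{DEJ}.

\begin{lemma}\label{lem:length}
If $\gamma$ is an injective curve in $\mathbb{C}\setminus\{0\}$ with both endpoints outside $B_r$, then $\ell(\gamma)\ge\frac{2r}3|N[\gamma]|$.
\end{lemma}

\begin{proof}
We may assume that $\ell(\gamma)<\infty$. Consider the maximal open subarcs of $\gamma$ in $B_r$ which meet $B_{r/2}$. Each has its two ends on $\partial B_r$ and has length at least $r$, so there are finitely many. Closing such a subarc by a shortest arc of $\partial B_r$ gives a Jordan curve, whose index around the origin is $0$ or $\pm1$. Hence the argument changes by at most $3\pi$ between the ends of the subarc. The rest of $\gamma$ lies in $\{|z|\ge r/2\}$, where the argument changes by at most $2/r$ per unit length. Adding up, $2\pi|N[\gamma]|\le3\pi\ell(\gamma)/r$.
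\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:per}]
Let $r=\frac1{500}$ and $Z=\Phi_t^{-1}(B_r)$, so that $|Z|=\pi r^2$. By \eqref{eq:two} and $|P|\ge\pi$,
\[
\int_{P\setminus Z}W_t\,dz\ge\frac{|P|t}{10}-8\sqrt\pi\,rt\ge\frac{9|P|t}{100},\qquad
\frac1{|D\setminus Z|}\int_{D\setminus Z}W_t\,dz\le\frac{8t}{\sqrt{10^6-1}}\le\frac t{100}.
\]
Thus there are $p,q\in D\setminus Z$ with $\Theta_t(p)-\Theta_t(q)\ge\frac{8t}{100}-\frac\pi2$. For $t\ge20$ this is positive, and we build a curve from $p$ and $q$ as in the proof of Theorem \ref{thm:spiral}. By Lemma \ref{lem:push}, its endpoints lie outside $B_r$. Lemma \ref{lem:length} then gives $\ell(\partial\Omega(t))\ge\frac{r}{3\pi}\big(\frac{8t}{100}-\frac\pi2\big)$. Smaller times are covered by increasing $c'$.
\end{proof}

\subsection*{Spirals issuing from the origin}

The patch in \cite{SVP2} has four simply connected petals, and its spiral starts at the origin with a tangent. Lemma \ref{lem:fast} gives an example of this kind as well, if the petals end in cusps. The slow particles are now those at the tips.

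\begin{proposition}
Let $P=\{x+iy:\ y^2<x^3(1-x)\}$ and $\Omega_0=\bigcup_{j=0}^3i^jP$. For every $t\ge0$, the set $\partial\Omega(t)$ contains an injective curve $\gamma(t)$ which starts at the origin with tangent vector $(1,0)$ and has $N[\gamma(t)]\ge\kappa t/2\pi$. All the conclusions of Theorem A hold for this patch.
\end{proposition}

\begin{proof}
The petal $P$ lies in $S$, is symmetric about the real axis, and has smooth boundary outside the origin. Also $\arg z\to0$ as $z\to0$ in $\overline P$, so $|\Omega_0\cap B_\rho|=o(\rho^2)$ as $\rho\to0$. By \eqref{eq:BS}, \eqref{eq:avg}, and the substitution $w=z\zeta$,
\begin{equation}\label{eq:origin}
\frac{|u(t,z)|}{|z|}\le\frac1{2\pi}\int_{z^{-1}\Omega(t)}\frac{d\zeta}{|1-\zeta^4|}.
\end{equation}
The integrand belongs to $L^1(\mathbb{C})$, so $|u(t,z)|\le M|z|$ with an absolute constant $M$, as in \cite{EJ1}. Hence $|\Phi_t(z)|\ge e^{-Mt}|z|$, and for fixed $t$,
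\[
|\Omega(t)\cap B_\rho|\le|\Omega_0\cap B_{e^{Mt}\rho}|=o(\rho^2).
\]
In other words, $|z^{-1}\Omega(t)\cap B_R|\to0$ as $z\to0$, for every $R$. So the right side of \eqref{eq:origin} tends to zero as $z\to0$. By bounded convergence,
\[
\int_0^t\frac{u(s,\Phi_s(z))}{\Phi_s(z)}\,ds\longrightarrow0\qquad\text{as }z\to0 .
\]
The imaginary part of this integral is $W_t(z)$, and its exponential is $\Phi_t(z)/z$. Therefore $\Phi_t(z)=z+o(|z|)$, and $\Theta_t(z)\to0$ as $z\to0$ in $\overline P$.

By \eqref{eq:two}, the mean of $\Theta_t$ on $P$ is at least $\kappa t$. Lemma \ref{lem:push} then gives $p^*\in\partial P\setminus\{0\}$ with $\Theta_t(p^*)\ge\kappa t$. The required curve is
\[
x\longmapsto\Phi_t\big(x\pm i\sqrt{x^3(1-x)}\big),\qquad 0\le x\le\re p^*,
\]
with the sign chosen so that it ends at $\Phi_t(p^*)$. The remaining conclusions of Theorem A follow from Lemma \ref{lem:cross} as before.
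\end{proof}

\end{document}
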